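# The Balmer spectrum of pseudo-coherent complexes in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Balmer spectrum of the derived category of pseudo-coherent complexes on every quasi-excellent noetherian scheme of finite dimension, and over every noetherian local ring. Radical thick tensor ideals are classified by the growth of torsion after pullback to discrete valuation rings, measured uniformly over all such pullbacks. We determine which growth functions occur and describe every prime ideal. The main tool is a uniform nilpotence theorem: the morphisms that vanish over all discrete valuation rings form a nilpotent ideal.

## 1. Introduction

Let $S$ be a noetherian scheme. Thick tensor ideals of perfect complexes on $S$ are classified by their supports [Hop, N, T], so the Balmer spectrum of perfect complexes is $S$ itself [Ba]. We compute the spectrum of the larger, non-rigid category $D_{\rm ps}(S)$ of pseudo-coherent complexes. In homological indexing, these are the complexes whose homology sheaves are coherent and vanish in degrees $\ll0$.

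### Previous results

* Matsui and Takahashi [MT] classified the thick tensor ideals of $D_{\rm ps}(R)$ generated by bounded complexes. They showed that $\operatorname{Spc}D_{\rm ps}(R)\to\operatorname{Spec}R$ is bijective exactly when $R$ is artinian.
* Sanders and Zhang [SZ, §11] computed the spectrum for a discrete valuation ring (DVR), in terms of growth rates of Loewy lengths. They discuss the difficulty of reducing other rings to this case in [SZ, Remark 6.27].
* Zhu [Z] showed that for non-artinian $R$ the DVR spectrum is a retract of $\operatorname{Spc}D_{\rm ps}(R)$. Hence the latter is noetherian only when $R$ is artinian.

To my knowledge, the spectrum had not been computed for $\mathbb Z$, or for any ring of dimension at least two.

### Results

Call a noetherian ring *admissible* if it has a faithfully flat map to a noetherian ring of finite Krull dimension that is quasi-excellent or regular. Call a noetherian scheme admissible if it has an open cover by spectra of admissible rings. Such schemes have finite dimension. They include all schemes of finite type over a field, over $\mathbb Z$, or over **any** noetherian local ring (pass to the completion).

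An *arc* is a morphism $v\colon\operatorname{Spec}V\to S$, where $V$ is a DVR. We write $t$ for a uniformizer and set $t^\infty=0$. The Loewy length of a finitely generated $V$-module $H$ is the element $\lambda(H)\in\mathbb N\cup\{\infty\}$ with $\operatorname{Ann}H=(t^{\lambda(H)})$. For $X\in D_{\rm ps}(S)$, with derived pullback $X_V$, put
$$\ell_X(v,n)=\max_{i\le n}\lambda\big(H_i(X_V)\big).$$
Let $\langle X\rangle$ be the thick tensor ideal generated by $X$, and $\sqrt{\langle X\rangle}$ its radical.

**Theorem A.** *Let $S$ be admissible and $X,Y\in D_{\rm ps}(S)$. Each inequality below is required for all arcs $v$ and all $n\ge1$, with a positive integer $A$ independent of both.*

1. *If $Y\in\langle X\rangle$, then $\ell_Y(v,n)\le A\,\ell_X(v,n+A)$ for some $A$.*
2. *If $\ell_Y(v,n)\le A\,\ell_X(v,m_n)$ for some $A$ and some sequence of integers $m_n$ with $n-m_n\to\infty$, then $Y\in\langle X\rangle$.*
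3. *$Y\in\sqrt{\langle X\rangle}$ if and only if $\ell_Y(v,n)\le A\,\ell_X(v,An)$ for some $A$.*

To compute the spectrum we must also know which functions occur. An *envelope* is a proper morphism $Z\to S$, admitting a relatively ample line bundle, through which every field-valued point of $S$ lifts. Every arc then lifts too. Suppose a closed subscheme $D\subseteq Z$ satisfies
$$D\times_SZ=Z\times_SD\quad\text{as closed subschemes of }Z\times_SZ.\tag{1}$$
For an arc $v$ with lift $w$, define $\phi(v)$ by $w^{-1}D=\operatorname{Spec}V/t^{\phi(v)}$. Pulling (1) back along a pair of lifts shows that $\phi$ is well defined, and that it satisfies the Lipschitz condition
$$v\equiv v'\pmod{t^c}\quad\Longrightarrow\quad\min(\phi(v),c)=\min(\phi(v'),c).\tag{2}$$

Let $\operatorname{Lip}(S)$ be the set of functions $\phi$ obtained in this way. Preorder the sequences $\phi_1\le\phi_2\le\cdots$ in $\operatorname{Lip}(S)$ by
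$$(\phi_n)\preceq(\psi_n)\iff\text{there is }A\ge1\text{ with }\phi_n\le A\,\psi_{An}\text{ for all }n.$$
Let $\Lambda(S)$ be the associated partially ordered set.

Since $D_{\rm ps}(S)$ is essentially small, we can fix a set $\Omega$ of arcs that realizes all the functions $(X,n)\mapsto\ell_X(v,n)$.

**Theorem B.** *Let $S$ be admissible.*

1. *The assignment $\sqrt{\langle X\rangle}\mapsto(\ell_X(-,n))_{n\ge1}$ is an isomorphism from the lattice of principal radical ideals of $D_{\rm ps}(S)$ onto $\Lambda(S)$. Hence radical thick tensor ideals correspond to ideals of the distributive lattice $\Lambda(S)$, and*
$$\operatorname{Spc}D_{\rm ps}(S)\cong\operatorname{Spec}(\Lambda(S))^\vee,$$
*where $\vee$ denotes the Hochster dual.*
2. *The prime ideals of $D_{\rm ps}(S)$ are exactly the classes*
$$\mathcal P_{\mathcal U}=\Big\{X:\ \lim_{(v,n,c)\to\mathcal U}\frac{\ell_X(v,An)}{c}=0\ \text{ for every }A\ge1\Big\},$$
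*where $\mathcal U$ is an ultrafilter on $\Omega\times\mathbb Z_{>0}\times\mathbb Z_{>0}$.*

For a DVR, part (1) is the theorem of Sanders and Zhang, which we do not use. In dimension two, ordinary closed subschemes of $S$ no longer account for $\Lambda(S)$ (Example 7.5).

Call a morphism $g$ *arc-null* if $g_V=0$ for every arc. Both theorems rest on the following result.

**Theorem C.** *For admissible $S$ there is an integer $N=N(S)$ such that every composite of $N$ arc-null morphisms in $D_{\rm ps}(S)$ is zero. In particular, $g^{\otimes N}=0$ for every arc-null $g$.*

Two limitations are unavoidable. Theorem A(3) fails for some non-admissible noetherian rings (Example 7.7). The functions $\ell_X$ also cannot close the gap between parts (1) and (2) of Theorem A, even for a DVR (Example 7.6).

### Sources of the method

Loewy lengths were used over DVRs in [MT, SZ]. Deducing generation from nilpotence goes back to Hopkins and Neeman. Our blow-up argument is related to the proof of the Briançon–Skoda theorem by Ma, McDonald, R.G. and Schwede [MMRS]. Indeed, Theorem C applied to a Koszul complex gives $h^N\in I$ whenever $h$ is integral over $I$. Aoki [A] combined Gabber's uniformization with descendability to prove strong generation, and we use the same combination.

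## 2. Loewy functions

Schemes are noetherian unless stated otherwise, and $D(S)$ is the derived category of complexes with quasi-coherent homology. Tensor products and pullbacks of complexes are derived. A complex *lives in degrees $\ge a$* if its homology vanishes below $a$. We write $H_{\le n}=\bigoplus_{i\le n}H_i$.

A *free complex* is a bounded below complex $P$ of finitely generated free modules. Its terms of degree at most $n$ form a subcomplex $P_{\le n}$. On an affine scheme, every pseudo-coherent complex is represented by a free complex.

Suppose $K_n\in D_{\rm ps}(S)$, for $n\ge n_0$, lives in degrees $\ge r_n$, where $r_n\to\infty$. Then $\bigoplus K_n$ is pseudo-coherent. It is also the product of the $K_n$ in $D(S)$, because perfect complexes compactly generate $D(S)$ and each has nonzero maps to only finitely many $K_n$. Since a DVR is hereditary, we get
$$X_V\cong\bigoplus_nH_n(X_V)[n]\cong\prod_nH_n(X_V)[n].\tag{3}$$

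**Lemma 2.1.** *For all arcs $v$ and all $n\in\mathbb Z$:*

(a) *$\ell_{X[1]}(v,n)=\ell_X(v,n-1)$, and the Loewy function of a direct sum is the maximum of those of its summands.*

(b) *For an exact triangle $X'\to X\to X''$, we have $\ell_X\le\ell_{X'}+\ell_{X''}$.*

(c) *$\ell_{X\otimes Y}(v,n)=\max_{i+j=n}\min(\ell_X(v,i),\ell_Y(v,j))$. In particular, if $Y$ lives in degrees $\ge r$, then $\ell_{X\otimes Y}(v,n)\le\ell_X(v,n-r)$.*

(d) *$\ell_{X^{\otimes k}}(v,n)=\ell_X(v,\lfloor n/k\rfloor)$.*

*Proof.* Part (a) is clear, and (b) follows from the long exact sequence. Decomposing into cyclic modules gives
$$\lambda(\operatorname{Tor}_1^V(H,H'))\le\min(\lambda(H),\lambda(H'))=\lambda(\operatorname{Tor}_0^V(H,H')).$$
With (3), this proves (c). Iterating (c) gives (d). ∎

**Proof of Theorem A(1) and of necessity in A(3).** Consider the $Y$ for which some $A$ satisfies $\ell_Y(v,n)\le A\ell_X(v,n+A)$ for all $v$ and all $n\in\mathbb Z$. By Lemma 2.1 they form a thick tensor ideal containing $X$. This proves A(1). If $Y^{\otimes k}\in\langle X\rangle$, then for $n\ge1$,
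$$\ell_Y(v,n)=\ell_{Y^{\otimes k}}(v,kn)\le A\ell_X(v,(k+A)n).$$
These arguments apply to every noetherian scheme. ∎

## 3. Uniform nilpotence

For a morphism $p\colon T\to S$, let $\epsilon_p\colon I_p\to\mathcal O_S$ be the fibre of $\mathcal O_S\to Rp_*\mathcal O_T$. We use four published results.

* **(R1)** An element of a noetherian ring is integral over an ideal $I$ if and only if it lies in $IV$ for every map to a DVR $V$. It then lies in $IV'$ for every map to a valuation ring $V'$ [HS, §6.8].
* **(R2)** If $R$ is regular and $p\colon T\to\operatorname{Spec}R$ is proper and surjective, then $R\to R\Gamma(T,\mathcal O_T)$ splits. Equivalently, $\epsilon_p=0$ [Bh, Theorem 1.2]. We need only birational $p$.
* **(R3)** A quasi-excellent noetherian scheme has an h-cover of finite type by a regular scheme, which can be taken affine. This is Gabber's weak local uniformization [ILO, Exposé VII, Théorème 1.1].
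* **(R4)** An h-cover $p$ of noetherian schemes is descendable. That is, $\epsilon_p^{\otimes m}=0$ for some $m$ [BS, §11.2 and Proposition 11.25].

**Lemma 3.1.** *Let $F_0\xrightarrow{g_1}\cdots\xrightarrow{g_r}F_r$ be morphisms in $D(S)$, and let $p_i\colon T_i\to S$ satisfy $Lp_i^*g_i=0$. If $\epsilon_{p_1}\otimes\cdots\otimes\epsilon_{p_r}=0$, then $g_r\cdots g_1=0$. The hypothesis on the $\epsilon_{p_i}$ holds when the $T_i$ form an open cover of $S$.*

*Proof.* By adjunction and the projection formula, the composite of $g_i$ with $F_i\to Rp_{i*}\mathcal O_{T_i}\otimes F_i$ is zero. So $g_i$ factors through $\epsilon_{p_i}\otimes F_i$. By functoriality of the tensor product, $g_r\cdots g_1$ factors through $\epsilon_{p_1}\otimes\cdots\otimes\epsilon_{p_r}\otimes F_r$. For an open cover, $\bigotimes I_{p_i}$ vanishes on each $T_i$, so it is zero. ∎

**Lemma 3.2.** *A scheme of dimension at most $d$ with an ample line bundle is a union of $d+1$ affine opens.*

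*Proof.* Every finite subset lies in an affine open. At each step, choose an affine open containing the generic points of the closed set not yet covered. This lowers the dimension of that set. ∎

Write $I_k(\delta)$ for the ideal of $k\times k$ minors of a matrix $\delta$.

**Lemma 3.3.** *Let $R$ be a noetherian domain with fraction field $K$, and let $g\colon F\to G$ be an arc-null map of bounded free complexes. There is a nonzero ideal $J$ such that $g\otimes B$ is null-homotopic for every ring $R\subseteq B\subseteq K$ in which $JB$ is invertible.*

*Proof.* Let $\delta\colon P_1\to P_0$ be the differential of $P=\operatorname{Hom}_R(F,G)$, and regard $g$ as a vector in $P_0$. Then $g\otimes B$ is null-homotopic exactly when $g$ lies in the image of $\delta\otimes B$.

The matrices $\delta$ and $\delta'=(\delta\mid g)$ have the same image over every arc. The arc $R\to K[[t]]$ shows that they have the same rank $r$. Put $I=I_r(\delta)\subseteq J=I_r(\delta')$. Since $IV=JV$ for every arc, (R1) shows that $J$ is integral over $I$. Thus $J^{k+1}=IJ^k$ for some $k$.

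If $JB$ is invertible, it follows that $IB=JB$. After localizing $B$ at a prime, one $r\times r$ minor $\Delta$ of $\delta$ generates $JB$. Over $K$, the vector $g$ is a linear combination of the $r$ columns used in $\Delta$. By Cramer's rule the coefficients lie in $\Delta^{-1}JB=B$. So $g$ lies in the image of $\delta\otimes B$ locally, hence globally. ∎

**Proof of Theorem C.** Pullbacks of arc-null morphisms are arc-null.

*Step 1: bounded free complexes over a regular ring $R$ of dimension $d$.* We may assume $R$ is a domain. Given composable arc-null maps $g_1,\dots,g_{d+1}$, let $\pi\colon Z\to\operatorname{Spec}R$ be the blow-up of the product of the ideals supplied by Lemma 3.3. Each $g_i$ vanishes on every affine open of $Z$, and $\dim Z\le d$. By Lemmas 3.1 and 3.2, $L\pi^*(g_{d+1}\cdots g_1)=0$. By (R2) and Lemma 3.1, $g_{d+1}\cdots g_1=0$.

*Step 2: bounded free complexes over an admissible ring.* First let $R$ be quasi-excellent of finite dimension. Choose an h-cover $p\colon\operatorname{Spec}R'\to\operatorname{Spec}R$ as in (R3), and $m$ as in (R4). The regular ring $R'$ has finite dimension $d'$. By Step 1, any composite of $d'+1$ arc-null maps vanishes over $R'$. By Lemma 3.1, any composite of $N_0=m(d'+1)$ such maps vanishes over $R$.

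Faithfully flat base change is injective on morphisms between perfect complexes. So a bound $N_0$ exists for every admissible ring.

*Step 3: arbitrary free complexes over an admissible ring.* Let $g\colon F\to G$ be an arc-null chain map. Its restriction $F_{\le n}\to G_{\le n+1}$ is arc-null, because null-homotopies restrict. Hence a composite $u\colon F\to F'$ of $N_0$ arc-null maps vanishes on every $F_{\le n}$, by Step 2. It therefore kills every map from a perfect complex to $F$.

Let $u'\colon F'\to F''$ be another such composite. The telescope triangle
$$\bigoplus_nF_{\le n}\to\bigoplus_nF_{\le n}\to F\to\bigoplus_nF_{\le n}[1]$$
shows that $u$ factors through a direct sum of perfect complexes. Thus $u'u=0$, and $N=2N_0$ works.

*Step 4: schemes.* Cover $S$ by finitely many spectra of admissible rings, with bounds $N_i$ from Step 3. Divide a composite of $\sum N_i$ arc-null maps into blocks of lengths $N_i$, and apply Lemma 3.1.

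Finally, $g^{\otimes N}$ is a composite of $N$ maps of the form $1\otimes g\otimes1$. ∎

## 4. Which functions occur

We construct envelopes as follows. Suppose that for every integral closed subscheme $S'\subseteq S$ we are given a projective birational map $Z'\to S'$ with $Z'$ integral. Each is an isomorphism over a dense open subset. By noetherian induction, a finite disjoint union of these $Z'$ is an envelope of $S$. Its dimension is at most $\dim S$.

**Proposition 4.1.** *Let $X\in D_{\rm ps}(S)$ and $n\in\mathbb Z$. There are an envelope $Z\to S$ and a coherent ideal $\mathfrak a\subseteq\mathcal O_Z$ such that*
$$\operatorname{Ann}H_{\le n}(X_{B'})=\mathfrak aB'$$
*for every local ring $B'$, noetherian or not, and every map $\operatorname{Spec}B'\to Z$. Consequently $\ell_X(-,n)\in\operatorname{Lip}(S)$.*

*Proof.* First let $P$ be a free complex over a local domain $B$, with differentials $\partial_i$. Suppose all ideals of minors of the block matrix $\delta=\bigoplus_{i\le n+1}\partial_i$ are principal.

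If $\delta\ne0$, an entry $a$ of some $\partial_{i+1}$, with $i\le n$, divides every entry of $\delta$. After changing bases, $\partial_{i+1}=(a)\oplus\partial'$. Since $\partial^2=0$ and $a$ is a nonzerodivisor, the two-term complex $B\xrightarrow aB$ splits off from $P$. The block matrix $\delta'$ of the complement satisfies $I_{k+1}(\delta)=aI_k(\delta')$, so its ideals of minors are again principal. By induction,
$$P\cong P''\oplus\bigoplus_{s=1}^r(B\xrightarrow{a_s}B)[i_s],\qquad i_s\le n,\quad a_1\mid a_2\mid\cdots\mid a_r.$$
Here each unshifted two-term complex lies in degrees $1,0$, and $P''$ has $\partial_i=0$ for $i\le n+1$.

Put $b=0$ if $P''_{\le n}\ne0$. Otherwise put $b=a_r$, or $b=1$ if $r=0$. The decomposition shows that $\operatorname{Ann}H_{\le n}(P\otimes B')=bB'$ for every $B$-algebra $B'$.

Now represent $X$ by free complexes on a finite affine cover of $S$. Extend the finitely many ideals of minors of the corresponding matrices $\delta$ to coherent ideals on $S$. On each integral closed subscheme of $S$, blow up the product of those that remain nonzero. This gives an envelope $Z$ whose local rings all satisfy the hypothesis above. The ideal $\mathfrak a=\operatorname{Ann}H_{\le n}(X_Z)$ therefore has the stated property.

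Both extensions of $\mathfrak a$ to $Z\times_SZ$ equal $\operatorname{Ann}H_{\le n}(X_{Z\times_SZ})$. So $D=V(\mathfrak a)$ satisfies (1), and its associated function is $\ell_X(-,n)$. ∎

**Proposition 4.2.** *Let $d=\dim S<\infty$ and $\phi\in\operatorname{Lip}(S)$.*

(a) *There is a coherent sheaf $M$ with $\phi(v)\le\ell_M(v,n)\le(d+1)\phi(v)$ for all $v$ and all $n\ge0$.*

(b) *There is a map $\mathcal O_S\to E$ in $D_{\rm ps}(S)$, with $E$ living in degrees $\ge-d$, such that for every arc $v$:*

* *$\ell_E(v,n)\le(d+1)\phi(v)$ for all $n$;*
* *the quotient map $V\to V/t^{\phi(v)}$ factors through $V\to E_V$.*

*Proof.* Let $\pi\colon Z\to S$ and $D\subseteq Z$ define $\phi$. For each integral closed subscheme of $S$, lift its generic point to $Z$ and take the closure. Replacing $Z$ by a finite disjoint union of such closures, and $D$ by its preimage, we may assume $\dim Z\le d$.

Let $\mathcal L$ be relatively ample. Choose $k$ so large that $\mathcal O_D\otimes\mathcal L^k$ is relatively globally generated and has no higher direct images. Put
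$$M=\pi_*(\mathcal O_D\otimes\mathcal L^k),\qquad E=R\pi_*\mathcal O_D,$$
with the natural map $\mathcal O_S\to E$.

Fix an arc $v$ with lift $w$, and put $a=t^{\phi(v)}$. Pulling back the surjection $\pi^*M\to\mathcal O_D\otimes\mathcal L^k$ along $w$ shows that $H_0(M_V)$ surjects onto $V/a$. This is the lower bound in (a). The counit gives $E_V\to Lw^*\mathcal O_D\to V/a$, which is the factorization in (b).

For the remaining claims we may assume $S=\operatorname{Spec}R$. Pulling (1) back along $\mathrm{id}_Z\times w$ gives
$$D\times_S\operatorname{Spec}V=Z\times_S\operatorname{Spec}V/a.$$
So, for every affine open $\operatorname{Spec}B\subseteq D$, the element $a$ is zero in the ordinary tensor product $B\otimes_RV$. It therefore kills $\operatorname{Tor}_i^R(L,V)$ for every $B$-module $L$ and every $i$.

By Lemma 3.2, both $M$ and $E$ are computed by Čech complexes with terms in degrees $0,-1,\dots,-d$. Each term is a finite sum of such modules $L$. Filtering by these $d+1$ terms shows that $a^{d+1}$ kills the homology of $M_V$ and of $E_V$. ∎

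For varieties, the scheme-theoretic condition (1) can be replaced by the metric condition (2). The next result is not needed for Theorems A–C. Call a function $\phi$ on arcs *constructible* if there are an envelope $\pi\colon Z\to S$ and a closed subscheme $D\subseteq Z$ with $w^{-1}D=\operatorname{Spec}V/t^{\phi(\pi w)}$ for every arc $w$ of $Z$.

**Proposition 4.3.** *Let $S$ be separated, of dimension $d$, and of finite type over a perfect field $\Bbbk$. If $\phi$ is constructible and satisfies (2), then Proposition 4.2(a) holds for $\phi$, with $(d+1)^2$ in place of $d+1$.*

*Proof.* Apply de Jong's theorem [dJ] to the closures in $Z$ of lifts of the generic points of $S$. This gives $Z'\to Z$, with $Z'$ smooth and quasi-projective of dimension at most $d$, and proper and surjective over $S$. Define $M$ as above, using $Z'$ and the preimage $D'$ of $D$.

Every arc lifts to $Z'$ after an extension of DVRs. Such an extension multiplies both $\phi$ and $\ell_M$ by the ramification index. The lower bound follows as before.

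For the upper bound, let $v\colon R\to V$ be an arc in an affine open of $S$, and put $a=t^{\phi(v)}$. Let $\operatorname{Spec}B\subseteq Z'$ be an affine open over $\operatorname{Spec}R$, on which $D'$ has ideal $J$. The ring $T=B\otimes_\Bbbk V$ is regular of dimension at most $d+1$. Let $K$ be the kernel of $T\to(B/J)\otimes_RV$.

Take any map from $T$ to a DVR $W$ with uniformizer $s$, and write $KW=(s^c)$. The arcs $v_1\colon R\to B\to W$ and $v_2\colon R\to V\to W$ agree modulo $s^c$, and $\phi(v_1)\ge c$. By (2), $\phi(v_2)\ge c$. Constructibility gives $aW=(s^{\phi(v_2)})\subseteq KW$.

By (R1), $a$ is integral over $K$. The Briançon–Skoda theorem for regular rings [LS] gives $a^{d+1}\in K$. Now use the Čech argument with $a^{d+1}$ in place of $a$. ∎

## 5. Proof of the generation theorem

Let $S$ be admissible of dimension $d$. Let $j\colon U=\operatorname{Spec}R\to S$ be the disjoint union of a finite affine open cover. Every arc factors through $U$. Fix $e$ such that $R^ij_*$ vanishes on quasi-coherent sheaves for $i>e$.

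We first construct truncations with controlled degrees.

**Lemma 5.1.** *Let $X,Y\in D_{\rm ps}(S)$ and $m,n\in\mathbb Z$.*

(a) *There is a map $Y\to Q$ in $D_{\rm ps}(S)$, with $Q$ living in degrees $\ge n-e$, such that for every arc and every $V$-module $H$, each map $Y_V\to H[n]$ factors through $Y_V\to Q_V$.*

(b) *There are $T\in D_{\rm ps}(S)$, living in degrees $\ge-m-e$, and a map $\mathcal O_S\to T\otimes X$ such that for every arc, $V\to V/t^{\ell_X(v,m)}$ factors through $V\to(T\otimes X)_V$.*

*Proof.* We begin on $U$. For (a), represent $Y_U$ by a free complex $P$, and take the natural map to
$$Q'=\operatorname{coker}(P_{n+1}\to P_n)[n].$$
A map $Y_V\to H[n]$ is represented by a map $P_n\otimes V\to H$ that kills boundaries. So it factors through $Q'_V$.

For (b), represent $X_U$ by a free complex $P$, and put $T'=(P_{\le m})^\vee$. The inclusion $P_{\le m}\subseteq P$ defines a map
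$$R\to\operatorname{Hom}_R(P_{\le m},P)=T'\otimes P.$$
Let $a=t^{\ell_X(v,m)}$. If $a$ is a unit there is nothing to prove. Otherwise $V/a$ is a direct summand of $H_i(X_V)$ for some $i\le m$; this includes the case $a=0$. By (3), there are a chain map $p\colon P_V\to(V/a)[i]$ and a cycle $z$ of degree $i$ with $p(z)=1$. Then $h\mapsto p(h(z))$ is a chain map $(T'\otimes P)_V\to V/a$ that sends the inclusion to $1$.

To pass to $S$, take the adjoint maps
$$Y\to Rj_*Q',\qquad\mathcal O_S\to Rj_*T'\otimes X.$$
Represent $Rj_*Q'$ and $Rj_*T'$ by bounded complexes of quasi-coherent sheaves, in degrees $\ge n-e$ and $\ge-m-e$ respectively. Each is the filtered union of its coherent subcomplexes.

The functors $\operatorname{Hom}(Y,-)$ and $\operatorname{Hom}(\mathcal O_S,-\otimes X)$ commute with these uniformly bounded filtered unions. This is clear on affine schemes, using free complexes, and follows in general by Mayer–Vietoris. So the two maps factor through $Q$ and $T\otimes X$, for coherent subcomplexes $Q$ and $T$. By adjunction, the maps constructed on $U$ factor through $Q_U$ and $(T\otimes X)_U$. The required properties follow. ∎

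Fix $X\in D_{\rm ps}(S)$. Call a sequence of integers $(m_n)_{n\in\mathbb Z}$ *lagging* if $n-m_n\to\infty$ as $n\to+\infty$. Let $\mathcal J$ be the class of $Y\in D_{\rm ps}(S)$ for which there are $A\ge1$ and a lagging sequence with
$$\ell_Y(v,n)\le A\ell_X(v,m_n)\quad\text{for all }v\text{ and all }n\in\mathbb Z.\tag{4}$$
This is the hypothesis of Theorem A(2), since we may put $m_n=m_1$ for $n\le0$. Translates and termwise maxima of lagging sequences are lagging. By Lemma 2.1, $\mathcal J$ is therefore closed under shifts and cones.

**Proposition 5.2.** *Let $Y\in D_{\rm ps}(S)$, and let $(m_n)$ be lagging. There is a map $f\colon F\to Y$ in $D_{\rm ps}(S)$ such that:*

(i) *$\operatorname{cone}(f)\in\langle X\rangle\cap\mathcal J$;*

(ii) *for every arc, every $n$, every $V$-module $H$ and every $p\colon Y_V\to H[n]$, the composite $pf_V$ is divisible by $t^{\ell_X(v,m_n)}$ in $\operatorname{Hom}(F_V,H[n])$.*

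*Proof.* Suppose $Y$ lives in degrees $\ge n_0$. For each $n\ge n_0$ choose:

* $Y\to Q_n$ as in Lemma 5.1(a);
* $\mathcal O_S\to T_n\otimes X$ as in Lemma 5.1(b), with $m=m_n$;
* $\mathcal O_S\to E_n$ as in Proposition 4.2(b), with $\phi=\ell_X(-,m_n)$.

The last choice is possible by Proposition 4.1. The complex $W_n=Q_n\otimes E_n\otimes T_n$ lives in degrees $\ge r_n$, where
$$r_n=n-m_n-2e-d\longrightarrow\infty.$$
Hence $\bigoplus W_n$ is pseudo-coherent, and
$$C=\bigoplus_{n\ge n_0}W_n\otimes X\in\langle X\rangle.$$
This sum is also a product. Tensoring the three chosen maps gives $Y\to W_n\otimes X$ for each $n$, and these assemble into a map $Y\to C$. Let $f\colon F\to Y$ be its fibre.

To prove (i), it remains to show $C\in\mathcal J$. Apply Lemma 2.1(c) first to the factor $X$ and then to the factor $E_n$. This gives
$$\ell_{W_n\otimes X}(v,k)\le\ell_X(v,k-r_n),\qquad\ell_{W_n\otimes X}(v,k)\le(d+1)\ell_X(v,m_n).$$
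Therefore
$$\ell_C(v,k)\le(d+1)\ell_X(v,m'_k),\qquad m'_k=\max_{n\ge n_0}\min(k-r_n,m_n).$$
We have $k-m'_k=\min_n\max(r_n,k-m_n)$. Given $b$, only finitely many $n$ have $r_n<b$, and for these $k-m_n\ge b$ once $k$ is large. So $(m'_k)$ is lagging, and $C\in\mathcal J$.

To prove (ii), note that $p=0$ if $n<n_0$. Otherwise put $a=t^{\ell_X(v,m_n)}$. The quotient map $V\to V/a$ factors through both $(E_n)_V$ and $(T_n\otimes X)_V$. Using the multiplication $V/a\otimes^LV/a\to V/a$, it factors through their tensor product. Also, $p$ factors through $(Q_n)_V$. Hence the composite
$$Y_V\xrightarrow{\,p\,}H[n]\longrightarrow H[n]\otimes^L_VV/a$$
factors through $Y_V\to(W_n\otimes X)_V$, so it vanishes after composition with $f_V$.

If $a=0$, this says $pf_V=0$. If $a\ne0$, the last object is the cone of multiplication by $a$ on $H[n]$. In that case $pf_V$ is divisible by $a$. ∎

**Proof of Theorem A(2).** Let $Y\in\mathcal J$, with $A$ and $(m_n)$ as in (4). Apply Proposition 5.2 successively $A$ times, always with this same sequence, to obtain
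$$F_A\xrightarrow{f_A}\cdots\xrightarrow{f_2}F_1\xrightarrow{f_1}Y.$$
We claim that the composite $g$ is arc-null.

Fix an arc and an integer $n$. Put $H=H_n(Y_V)$ and $a=t^{\ell_X(v,m_n)}$, and let $p_0\colon Y_V\to H[n]$ be the projection from (3). By (ii), we can successively write $p_{i-1}(f_i)_V=ap_i$, with $p_i\colon(F_i)_V\to H[n]$. By (4), $a^A$ kills $H$, so
$$p_0g_V=a^Ap_A=0.$$
Since (3) is a product decomposition, $g_V=0$.

By the octahedral axiom, $\operatorname{cone}(g)\in\langle X\rangle\cap\mathcal J$. In particular, $F_A\in\mathcal J$. Thus every object of $\mathcal J$ receives an arc-null map from an object of $\mathcal J$, with cone in $\langle X\rangle$.

Iterate this construction $N(S)$ times. The resulting map to $Y$ has cone in $\langle X\rangle$, and it is zero by Theorem C. So $Y$ is a direct summand of that cone. ∎

**Proof of sufficiency in Theorem A(3).** Suppose $\ell_Y(v,n)\le A\ell_X(v,An)$ for $n\ge1$, and put $k=A+1$. By Lemma 2.1(d),
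$$\ell_{Y^{\otimes k}}(v,n)\le A\ell_X(v,A\lceil n/k\rceil)\qquad(n\ge1).$$
Since $n-A\lceil n/k\rceil\to\infty$, part (2) gives $Y^{\otimes k}\in\langle X\rangle$. ∎

## 6. The spectrum

**Proof of Theorem B(1).** By Proposition 4.1, the sequence $(\ell_X(-,n))_n$ lies in $\operatorname{Lip}(S)$. By Theorem A(3), the assignment is well defined and is an order embedding.

Given $\phi_1\le\phi_2\le\cdots$ in $\operatorname{Lip}(S)$, choose sheaves $M_n$ for $\phi_n$ as in Proposition 4.2(a), and put $X=\bigoplus_{n\ge1}M_n[n]$. Then
$$\phi_n\le\ell_X(-,n)\le(d+1)\phi_n.\tag{5}$$
So the assignment is surjective.

In any essentially small tensor triangulated category, the principal radical ideals form a bounded distributive lattice. Its ideals correspond to the radical thick tensor ideals, and the Hochster dual of its spectrum is the Balmer spectrum [KP, §3]. This gives the remaining assertions. ∎

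By Lemma 2.1, joins and meets in $\Lambda(S)$ are pointwise maxima and minima, up to equivalence. The proof also shows that every principal radical ideal is generated, as a radical ideal, by a complex with zero differentials. For varieties over a perfect field, Proposition 4.3 shows that $\Lambda(S)$ may equally be defined using all constructible functions that satisfy (2).

**Proof of Theorem B(2).** By Lemma 2.1, each $\mathcal P_{\mathcal U}$ is a thick tensor ideal. It is proper because $\ell_{\mathcal O_S}(v,n)=\infty$ for $n\ge0$. If neither $X$ nor $Y$ belongs to it, monotonicity gives one $A$ for which both defining limits are positive. The inequality
$$\ell_{X\otimes Y}(v,2An)\ge\min\big(\ell_X(v,An),\ell_Y(v,An)\big)$$
then shows $X\otimes Y\notin\mathcal P_{\mathcal U}$. So $\mathcal P_{\mathcal U}$ is prime.

Conversely, let $\mathcal P$ be prime. Consider the sets
$$\{(v,n,c):A\ell_X(v,An)<c\}\qquad(X\in\mathcal P,\ A\ge1),$$
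$$\{(v,n,c):\ell_Y(v,n)\ge c\}\qquad(Y\notin\mathcal P).$$
Any ultrafilter $\mathcal U$ containing all of them satisfies $\mathcal P_{\mathcal U}=\mathcal P$. It suffices to prove the finite intersection property.

Taking direct sums and the largest $A$ reduces finitely many sets of the first kind to one, given by $(X,A)$. Let $Y_1,\dots,Y_r\notin\mathcal P$, and put $Y=\bigotimes Y_i\notin\mathcal P$. By Lemma 2.1(c), there is $B\ge1$ with $\ell_Y(v,n)\le\ell_{Y_i}(v,Bn)$ for all $i$, all $v$ and all $n\ge1$.

Since $Y\notin\sqrt{\langle X\rangle}$, Theorem A(3) gives $v\in\Omega$ and $n'\ge1$ with
$$\ell_Y(v,n')>AB\,\ell_X(v,ABn').$$
The right side is finite. Put $n=Bn'$ and $c=A\ell_X(v,An)+1$. Then $(v,n,c)$ lies in all the chosen sets. ∎

## 7. Consequences and examples

In the three corollaries, $S$ is admissible. The first extends [SZ, Corollary 10.22].

**Corollary 7.1.** *The ideal $\langle X\rangle$ is radical if and only if there is $A$ with $\ell_X(v,2n)\le A\ell_X(v,n+A)$ for all $v$ and all $n\ge1$. Every thick tensor ideal of $D_{\rm ps}(S)$ generated by perfect complexes is radical.*

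*Proof.* Suppose $\langle X\rangle$ is radical. Use (5) to realize the sequence $\phi_n=\ell_X(-,2n)$ by a complex $Y$. By Theorem A(3), $Y\in\langle X\rangle$. Then A(1) gives the inequality.

Conversely, assume the inequality, and suppose $Y^{\otimes2}\in\langle X\rangle$. By A(1) and Lemma 2.1(d), $\ell_Y(v,n)\le B\ell_X(v,2n+B)$ for some $B$. Applying the assumed inequality twice gives $\ell_Y(v,n)\le A^2B\,\ell_X(v,m_n)$, with $m_n=n/2+O(1)$. So $Y\in\langle X\rangle$ by A(2), and $\langle X\rangle$ is radical.

If $X$ is perfect, the complexes $X_V$ have homology in a fixed finite range of degrees, so the inequality holds. Finally, a directed union of radical ideals is radical. ∎

The surjectivity in the next result was known for finite surjective maps of affine schemes [SZ, Corollary 6.12].

**Corollary 7.2.** *Let $S'\to S$ be a morphism of noetherian schemes that is faithfully flat, or proper and surjective. Then $Y\in\sqrt{\langle X\rangle}$ if and only if $Y_{S'}\in\sqrt{\langle X_{S'}\rangle}$. The map $\operatorname{Spc}D_{\rm ps}(S')\to\operatorname{Spc}D_{\rm ps}(S)$ is surjective.*

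*Proof.* One implication is formal. For the other, suppose $Y_{S'}\in\sqrt{\langle X_{S'}\rangle}$. By §2, the inequality of A(3) holds on arcs of $S'$, with some constant $A$.

Fix $n$. Proposition 4.1 gives a common envelope $Z\to S'$ and ideals $\mathfrak a,\mathfrak b$ that compute the annihilators of $H_{\le An}(X)$ and $H_{\le n}(Y)$ after derived pullback. By (R1), $\mathfrak a^AV'\subseteq\mathfrak bV'$ for every valuation ring $V'$ over $Z$.

Under either hypothesis, each arc of $S$ lifts to $S'$, and hence to $Z$, after a faithfully flat extension $V\subseteq V'$ of valuation rings. Annihilators of finitely generated modules commute with this extension. So the inequality holds on $S$, and A(3) applies. Finally, an injection of bounded distributive lattices induces a surjection on spectra. ∎

Theorem C also makes the Hopkins–Neeman–Thomason theorem quantitative. For perfect $X$, write $\ell_X(v)=\max_n\ell_X(v,n)$.

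**Corollary 7.3.** *Let $X,Y$ be perfect, and suppose $\ell_Y(v)\le\theta\,\ell_X(v)$ for all arcs, where $\theta$ is a positive integer. Then $Y$ is a summand of an iterated extension of $N(S)\theta$ objects $X\otimes P$ with $P$ perfect. Conversely, if $s$ such objects suffice, then $\ell_Y(v)\le s\,\ell_X(v)$ for all arcs.*

*Proof.* Let $\xi\colon W\to\mathcal O_S$ be the fibre of the coevaluation $\mathcal O_S\to X^\vee\otimes X$. As in Lemma 5.1(b), the map $V\to V/t^{\ell_X(v)}$ factors through the coevaluation. So $\xi_V$ is divisible by $t^{\ell_X(v)}$, and (3) shows that $\xi^{\otimes\theta}\otimes Y$ is arc-null.

The map $\xi^{\otimes N\theta}\otimes Y$ is then a composite of $N$ arc-null maps, so it is zero. Its cone is an iterated extension of the objects $W^{\otimes i}\otimes X^\vee\otimes X\otimes Y$, for $0\le i<N\theta$. The converse follows from Lemma 2.1. ∎

**Example 7.4 (Dedekind domains).** Over a Dedekind domain $R$ every envelope has a section, so $\operatorname{Lip}$ consists of the order functions of ideals. Thus $\Lambda(\operatorname{Spec}R)$ is the lattice of chains of ideals $I_1\supseteq I_2\supseteq\cdots$, where
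$$(I_n)\preceq(J_n)\iff\text{there is }A\text{ with }J_{An}^{\,A}\subseteq I_n\text{ for all }n.$$
This computes $\operatorname{Spc}D_{\rm ps}(\mathbb Z)$. For a DVR it is the lattice $(\mathsf{ASeq}/\mu)_+$ of [SZ].

Uniformity in the arc already matters over $\mathbb Z$. Let $p_n$ be the $n$th prime, and put $X=\bigoplus\mathbb Z/p_n[n]$ and $Y=\bigoplus\mathbb Z/p_n^n[n]$. They generate the same ideal on each arc, but $Y\notin\sqrt{\langle X\rangle}$. So some primes of $D_{\rm ps}(\mathbb Z)$ are not pulled back from any DVR.

**Example 7.5 (ideals do not suffice in dimension two).** Let $R=\mathbb C[[x,y]]$. Let $M_n=\mathbb C[[u]]$, with $x$ acting as $u^n$ and $y$ as $u^{n+1}$, and put $X=\bigoplus_{n\ge1}M_n[n]$. On the arc $v\colon R\to R/y$ we have $(M_n)_V=\mathbb C[u]/u^{n+1}$, which is killed by $x^2$. So $\ell_X(v,-)\le2$.

Suppose a direct sum $X'$ of shifted cyclic modules generated the same radical ideal. It would have the same support as $X$. For each $n$, it would therefore have a shifted summand $R/I$ with $I\subseteq(y^n-x^{n+1})$. Then $\ell_{X'}(v,-)$ would be unbounded, contradicting Theorem A(3).

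**Example 7.6 (the lag in Theorem A(2) is necessary).** Over a DVR $V$, let
$$X=\bigoplus_{n\ge1}V/t^{n!}[n],\qquad Y=\bigoplus_{n\ge1}(V/t^{n!})^{\oplus n}[n].$$
Then $\ell_X=\ell_Y$, but $Y\notin\langle X\rangle$. In the terminology of [SZ], $X$ is not *explodable*, which answers the question at the start of [SZ, §10].

To prove this, let $\nu_c(H)$ be the minimal number of generators of $t^cH$. For an exact sequence $H'\to H\to H''$ we have
$$\nu_{2c}(H)\le\nu_c(H')+\nu_c(H'').$$
Indeed, numbers of generators do not increase on passing to submodules over a DVR. So $t^cH\subseteq L+\operatorname{im}H'$ for a submodule $L$ with at most $\nu_c(H'')$ generators, and we multiply by $t^c$.

Consider the complexes $K$ for which there is $A$ such that
$$b_i(K)=\sup_{n\ge1}\nu_{A\cdot n!}(H_{n+i}(K))$$
is finite for all $i$ and zero for $i\ll0$. By the inequality above, they form a thick subcategory. For a free complex $W=\bigoplus V^{w_l}[l]$ with zero differentials,
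$$b_i(K\otimes W)\le\sum_lw_l\,b_{i-l}(K).$$
By (3), every pseudo-coherent complex is the cone of a map between two such $W$. So this subcategory is a tensor ideal. It contains $X$, whereas $b_1(Y)=\infty$ for every $A$.

**Example 7.7 (admissibility cannot be dropped).** Let $B_n$ be finitely generated $\mathbb C$-domains with nonzero maximal ideals $\mathfrak m_n$. Localize $\bigotimes_nB_n$ at the complement of the union of the extensions of the $\mathfrak m_n$. By [Hoc], the result is a noetherian domain $R$ with maximal ideals $\mathfrak m_nR$. Its localizations at these ideals are $(L_n\otimes_{\mathbb C}B_n)_{\mathfrak m_n}$, for suitable fields $L_n$.

Make either of the following choices, with $\mathfrak m_n$ the ideal of the origin:

* $B_n=\mathbb C[u^n,u^{n+1}]$, $I_n=(u^n)$ and $J_n=\mathfrak m_n$. Then $R$ has dimension one.
* $B_n=\mathbb C[x_1,\dots,x_n]$, $I_n=(x_1^n,\dots,x_n^n)$ and $J_n=\mathfrak m_n^n$. Then $R$ is regular of infinite dimension.

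In both cases $J_n\supseteq I_n$ is integral over $I_n$, and $J_n^{n-1}\not\subseteq I_n$. Put
$$X=\bigoplus_nR/J_nR[n],\qquad Y=\bigoplus_nR/I_nR[n].$$
Since $I_nV=J_nV$ for every arc, $\ell_X=\ell_Y$.

For each $K\in\langle X\rangle$ there is one $A$ such that $J_n^A$ kills $H_*(K)_{\mathfrak m_nR}$ for all $n$. This holds with $A=1$ for $K=X\otimes W$, and it is preserved by cones and summands. But the lowest homology of $(Y^{\otimes k})_{\mathfrak m_nR}$ is $L_n\otimes_{\mathbb C}B_n/I_n$, which is not killed by $J_n^A$ for $n>A$. Hence $Y\notin\sqrt{\langle X\rangle}$.

## References

[A] K. Aoki, *Quasiexcellence implies strong generation*, J. reine angew. Math. 780 (2021).

[Ba] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. reine angew. Math. 588 (2005).

[Bh] B. Bhatt, *On the direct summand conjecture and its derived variant*, Invent. Math. 212 (2018).

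[BS] B. Bhatt and P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017).

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

[Hoc] M. Hochster, *Non-openness of loci in Noetherian rings*, Duke Math. J. 40 (1973).

[Hop] M. Hopkins, *Global methods in homotopy theory*, in Homotopy Theory (Durham, 1985), Cambridge University Press, 1987.

[HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[ILO] L. Illusie, Y. Laszlo and F. Orgogozo (eds.), *Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents*, Astérisque 363–364 (2014).

[KP] J. Kock and W. Pitsch, *Hochster duality in derived categories and point-free reconstruction of schemes*, Trans. Amer. Math. Soc. 369 (2017).

[LS] J. Lipman and A. Sathaye, *Jacobian ideals and a theorem of Briançon–Skoda*, Michigan Math. J. 28 (1981).

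[MMRS] L. Ma, P. M. McDonald, Rebecca R.G. and K. Schwede, *The Briançon–Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings*, arXiv:2510.11540.

[MT] H. Matsui and R. Takahashi, *Thick tensor ideals of right bounded derived categories*, Algebra Number Theory 11 (2017).

[N] A. Neeman, *The chromatic tower for $D(R)$*, Topology 31 (1992).

[SZ] B. Sanders and Y. Zhang, *The Balmer spectrum of pseudo-coherent complexes over a discrete valuation ring*, arXiv:2508.17603.

[T] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).

[Z] L. Zhu, *Spectra, growth, and localization in half-bounded tensor triangular geometry*, arXiv:2610.34469.
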